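\documentclass[10pt,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Null energy condition violation: The exact threshold temperature in a periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-classical estimates of tunnelling and of the Casimir effect show that a scalar field with degenerate vacua, in a finite volume, violates the Null Energy Condition if the temperature $T$ is low enough. We determine the threshold: along a periodic direction of length $L$, the sum $\rho+p$ has the sign of $TL-1$. In $1+1$ dimensions this is proved non-perturbatively, for every stable polynomial potential, every coupling and every size. In $3+1$ dimensions it is proved when the modes without transverse momentum, which contain the instantons, are quantised exactly and the others are Gaussian. For the full $3+1$-dimensional theory, unitarity and Euclidean invariance alone imply that $\rho+p$ is negative on average over each interval $r<1/(TL)<r+1/r$ with $r\ge1$, at fixed $L/T$.
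\end{abstract}

\maketitle

\section{Introduction}

In a finite volume, a field with two degenerate vacua tunnels between them and its fluctuations have discrete momenta. Both effects make the energy non-extensive, and can therefore violate the Null Energy Condition (NEC).

Violation by tunnelling at finite temperature was obtained in \cite{AP} from a dilute gas of instantons. Alexandre and Backhouse \cite{AB} added four-dimensional fluctuations and wrote $\rho+p$ as a sum of thermal, tunnelling and Casimir terms. They found a threshold temperature by balancing the first two terms, and compared the last two at $T=0$. The complete one-loop ground state energy on a three-torus was then derived in \cite{Ai}, and the $1+1$-dimensional case was studied in \cite{ABK}, again in the limit $T\to0$. These calculations need a weak coupling and a dilute gas, and they do not locate the threshold when the three effects act together.

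Some exact information is also available. At $T=0$, a spatial circle can be read as a thermal one, and positivity of the entropy fixes the sign of $\rho+p$ (see \cite{BPS} for a recent use of this idea). At $T>0$ the same argument gives a difference of two entropies, which has no evident sign. Giusti and Meyer \cite{GM} derived a finite-volume Ward identity, on which we rely, but it too expresses $\rho+p$ as a difference of positive terms. The sign can be extracted for a free field from the monotonicity of theta functions \cite{Theta}, and for a two-dimensional conformal theory from the convexity of $\ln Z$ in $1/T$. Neither method applies to an interacting field with a mass scale, which is the case treated here.

Section \ref{exact} derives relations valid in the full theory, and reduces the sign of $\rho+p$ to a property of the energy levels which carry momentum. Section \ref{planar} establishes this property, at any coupling, for fields depending on one space coordinate. Section \ref{transverse} restores the transverse momenta and compares the result with \cite{AB}. The technical steps are in Appendices \ref{AppH} and \ref{AppSum}.

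Our main result, for the pressure $p$ along a periodic direction of length $L$, is
\be
\sgn(\rho+p)=\sgn(TL-1)~,\nonumber
\ee
with the following status:
\begin{itemize}
\item in $1+1$ dimensions it is exact, for all $T>0$, all $L$ and any stable polynomial potential;
\item in $3+1$ dimensions it holds for any rectangular box, coupling and instanton action, if the modes with non-zero transverse momentum are Gaussian fluctuations about the vacua, as they are in \cite{AB};
\item in $3+1$ dimensions with all modes interacting, we obtain its averaged form (\ref{window}). The pointwise form is reduced to the inequality (\ref{criterion}), which we do not prove in that case.
\end{itemize}

\section{Exact relations in finite volume}\label{exact}

\subsection{Model}

At temperature $T=1/\beta$, we start from the Euclidean action
\be\label{action}
\int_0^\beta d\tau\int_V d^3x\left(\frac12(\partial\phi)^2+\frac{\lambda}{24}(\phi^2-v^2)^2\right)~,
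\ee
for which the classical mass in each vacuum is $m=v\sqrt{\lambda/3}$. The box is periodic, with sides $L,L_2,L_3$, cross-section $A_\perp=L_2L_3$ and volume $V=LA_\perp$. The coordinate along the side $L$ is $x$, and $L_2,L_3$ are kept fixed. In $1+1$ dimensions one sets $V=L$.

The energy density and the pressure along $x$ satisfy
\be\label{defrp}
\beta V(\rho+p)=\left(L\partial_L-\beta\partial_\beta\right)\ln Z~.
\ee
Since the stress tensor is diagonal, the NEC fails if and only if $\rho+p<0$ along at least one axis. In a cube the three pressures coincide, and $p=-\partial F/\partial V$ is the pressure used in \cite{AB,Ai}.

Each level $|i\rangle$ has an energy $E_i(L)$ and a momentum $P_i=2\pi n_i/L$ along $x$, with $n_i\in\mathbb{Z}$. We define its null energy as
\be\label{defN}
N_i\equiv E_i-L\frac{\partial E_i}{\partial L}~,
\ee
such that $V(\rho+p)$ is the thermal average of $N_i$. A constant vacuum energy density does not contribute to $N_i$.

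\subsection{Partition function}

The trace
\be\label{Zxi}
Z(\beta,L,\xi)\equiv\Tr e^{-\beta H+i\xi P}
\ee
is the path integral for fields which are periodic, in the $(\tau,x)$ plane, under the lattice $\Lambda$ generated by $(0,L)$ and $(\beta,\xi)$. This Section uses two properties only:
\begin{itemize}
\item {\it Unitarity:} $Z$ is a convergent sum over levels, which can be differentiated term by term, and some levels have $n_i=1$;
\item {\it Euclidean invariance:} $Z$ depends only on $\Lambda$, up to rotations and reflections.
\end{itemize}
For the theory (\ref{action}) these are the usual assumptions on a renormalised relativistic theory, cut-off effects being ignored. For the models of Sections \ref{planar} and \ref{transverse} they are established facts, recalled in Appendix \ref{AppH}.

Choosing $(\beta,\xi)$ as the spatial period gives \cite{GM}
\be\label{swap}
Z(\beta,L,\xi)=Z\left(\frac{\beta L}{L'},L',\frac{\xi L}{L'}\right),\quad L'=\sqrt{\beta^2+\xi^2}~.
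\ee
At $\xi=0$, the partition function is thus symmetric under $\beta\leftrightarrow L$. Since $L'\simeq\beta(1+\xi^2/2\beta^2)$ and $\beta L/L'\simeq L(1-\xi^2/2\beta^2)$, the terms of order $\xi^2$ give
\be
-\beta^2\langle P^2\rangle_{\beta,L}=(\beta\partial_\beta-L\partial_L)\ln Z-L^2\langle P^2\rangle_{L,\beta}~,
\ee
where the first subscript is the inverse temperature and the second is the length of the box. Hence
\be\label{ward}
\beta V(\rho+p)=\beta^2\langle P^2\rangle_{\beta,L}-L^2\langle P^2\rangle_{L,\beta}~,
\ee
which is the Ward identity of \cite{GM}. It shows that $\rho+p$ vanishes at $T=1/L$. The problem is to find the sign on each side of this point, and to exclude other zeros.

The two ensembles in eq.(\ref{ward}) have the same area $\mathcal{A}=\beta L$. We connect them through the family
\be
\beta_y=\sqrt{\mathcal{A}y}~,\qquad L_y=\sqrt{\mathcal{A}/y}~,
\ee
where they correspond to $y=r$ and $y=1/r$, with
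\be
r\equiv\frac{\beta}{L}=\frac{1}{TL}~.
\ee
Along this family we define
\bea
Z(y)&\equiv&\sum_i e^{-\beta_yE_i(L_y)}=Z(1/y)~,\\
G(y)&\equiv&\sum_i n_i^2\,e^{-\beta_yE_i(L_y)}>0~,\nonumber
\eea
and eqs.(\ref{defrp}) and (\ref{ward}) become
\bea
\beta V(\rho+p)&=&-2r\frac{Z'(r)}{Z(r)}\label{Zprime}\\
&=&\frac{4\pi^2}{Z(r)}\left(r^2G(r)-\frac{G(1/r)}{r^2}\right)~.\label{wardG}
\eea

\subsection{NEC violation on average}

The diagonal $(\beta,L)$ of the rectangle, with length $L_d=\sqrt{\beta^2+L^2}$, can also be used as the spatial period. The remaining generator $(0,L)$ has the component $L^2/L_d$ along the diagonal and $\beta L/L_d$ across it. Therefore
\bea
Z(r)&=&Z\left(\frac{\beta L}{L_d},L_d,\frac{L^2}{L_d}\right)\nn
&=&Z\left(r+\frac1r\right)\left\langle\cos\frac{2\pi n}{1+r^2}\right\rangle_d~.
\eea
The average is taken in the box of length $L_d$ at inverse temperature $\beta L/L_d$. This ensemble has aspect ratio $1/(r+1/r)$, and we have used $Z(y)=Z(1/y)$.

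The average of the cosine is positive, being a ratio of partition functions. It is smaller than 1 because of the levels with $n=1$. Integrating eq.(\ref{Zprime}), we find for every $r\ge1$
\be\label{window}
\int_r^{r+1/r}\frac{dy}{y}\,(\rho+p)=\frac{2}{\beta V}\ln\left\langle\cos\frac{2\pi n}{1+r^2}\right\rangle_d<0~.
\ee
Each of these intervals thus contains states which violate the NEC. In particular, for $r=1$, every curve of constant $L/T$ contains such states with
\be\label{half}
\frac12<TL<1~,
\ee
whatever the coupling, the mass and the cross-section.

\subsection{A criterion for the sign}

Levels with $n_i=0$, such as the pair of states split by tunnelling, do not appear in $G$. The sign of the expression (\ref{wardG}) can thus be found without knowing their energies. For any level, the definition (\ref{defN}) gives
\be\label{flow}
\frac{d}{dy}\Big(\beta_yE_i(L_y)\Big)=\frac{L_y}{2}N_i(L_y)~.
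\ee
Suppose that there is a constant $\kappa\ge2$ such that
\be\label{criterion}
\ell\,N_i(\ell)\ge2\kappa\qquad\text{whenever}\quad n_i\ne0~,
\ee
for all box lengths $\ell$ between $L$ and $\beta$. With $\bar r\equiv\max(r,1/r)$, we integrate eq.(\ref{flow}) from $1/\bar r$ to $\bar r$ and sum over levels, to obtain
\be
G(\bar r)\le e^{-\kappa(\bar r-1/\bar r)}\,G(1/\bar r)~.
\ee
Equation (\ref{wardG}) then reads
\be\label{main}
\rho+p=\sgn(TL-1)\,\frac{4\pi^2G(1/\bar r)}{\beta V\bar r^2Z}\,(1-\eta)~,
\ee
where $\eta\equiv\bar r^4G(\bar r)/G(1/\bar r)$ satisfies, for $r\ne1$,
\be\label{eta}
0<\eta\le\bar r^4e^{-\kappa(\bar r-1/\bar r)}<\bar r^{\,4-2\kappa}\le1~.
\ee
The strict upper inequality follows from $\bar r-1/\bar r>2\ln\bar r$. The condition (\ref{criterion}) therefore implies that $\rho+p$ has the sign of $TL-1$.

\section{Non-perturbative threshold}\label{planar}

\subsection{Planar Hamiltonian}

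We call planar the configurations which depend on time and $x$ only. They include the static saddle points and all the multi-instanton configurations of \cite{AB}, as well as domain walls orthogonal to $x$. The field $\chi=\sqrt{A_\perp}\,\phi$ is then a canonical scalar in $1+1$ dimensions, with potential
\be\label{U}
U(\chi)=\frac{\lambda}{24A_\perp}\left(\chi^2-A_\perp v^2\right)^2~.
\ee
In this Section, $U$ can be any non-constant polynomial which is bounded from below. The Hamiltonian is
\be\label{H}
H=\int_0^Ldx\no{\left(\frac12\Pi^2+\frac12(\partial_x\chi)^2+U(\chi)\right)}~,
\ee
where normal ordering refers to the free vacuum of mass $m$ on the infinite line. This removes all divergences, with counterterms independent of $L$ and $\beta$.

To display the dependence on $L$, we write $\chi=L^{-1/2}\sum_k\chi_ke^{ikx}$ with $k\in(2\pi/L)\mathbb{Z}$, and similarly for $\Pi$. For $k\ne0$ we introduce massless oscillators
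\be
\chi_k=\frac{b_k+b^\dagger_{-k}}{\sqrt{2|k|}}~,\quad
\Pi_k=-i\sqrt{\frac{|k|}{2}}\left(b_k-b^\dagger_{-k}\right)~.
\ee
We denote by $\mathcal{N}$ normal ordering with respect to these oscillators, the zero mode being left untouched. The usual change of ordering (see for instance \cite{Trunc}) gives
\bea\label{Hb}
H&=&\frac{\Pi_0^2}{2}+\sum_{k\ne0}|k|\,b_k^\dagger b_k-\frac{\pi}{6L}\nn
&&-\frac{m^2L}{8\pi}+\int_0^Ldx~\mathcal{N}\left[e^{\frac{\delta}{2}\partial_\chi^2}U\right]~.
\eea
With $\omega_k=\sqrt{k^2+m^2}$ and a common smooth cut-off on sums and integrals, the constants arise from
\bea
\sum_k\frac{|k|}{2}-L\int\frac{dk}{2\pi}\frac{\omega_k^2+k^2}{4\omega_k}&=&-\frac{\pi}{6L}-\frac{m^2L}{8\pi}~,\\
\delta\equiv\sum_{k\ne0}\frac{1}{2L|k|}-\int\frac{dk}{4\pi\omega_k}&=&\frac{1}{2\pi}\left(\ln\frac{mL}{4\pi}+\gamma_E\right).\nonumber
\eea

We now vary $L$, keeping $\chi_0/\sqrt L$ and the oscillators fixed. The first line of eq.(\ref{Hb}) is proportional to $1/L$. The second line is proportional to $L$, apart from its dependence on $\delta$, where $L\partial_L\delta=1/2\pi$. The Hellmann--Feynman theorem and $P=\sum_kk\,b_k^\dagger b_k$ lead to
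\be\label{HF}
N_i-2P_i+\frac{\pi}{3L}=\langle\Pi_0^2\rangle_i+4\sum_{k>0}k\langle b^\dagger_{-k}b_{-k}\rangle_i-\frac{Lu}{4\pi}~,
\ee
where
\be\label{u}
u\equiv\frac1L\int_0^Ldx\,\langle i|\no{U''(\chi)}|i\rangle~.
\ee

\subsection{Null energy of the levels}

Because of its last term, the right-hand side of eq.(\ref{HF}) has no manifest sign. We show in Appendix \ref{AppSum} that microcausality turns it into the sum rule
\bea\label{sumrule}
&&N_i-2P_i+\frac{\pi}{3L}\\
&&=L\sum_j|\langle j|\chi(0)|i\rangle|^2\,q_{ji}^2\left[1-B\left(\frac{Lq_{ji}}{4\pi}\right)\right]~,\nonumber
\eea
where $q_{ji}\equiv(E_j-P_j)-(E_i-P_i)$, and
\be\label{B}
B(z)\equiv\frac{\sin^2\pi z}{\pi^2}\left(\frac2z+\sum_{l\ne0}\frac{\sgn l}{(z-l)^2}\right)
\ee
is the odd part of Beurling's band-limited approximation to the sign function \cite{Vaaler}. Since $|B|\le1$ on the real line, all the terms in the sum (\ref{sumrule}) are non-negative. The reflection $x\to-x$ gives the same inequality with the opposite sign of $P_i$.

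The derivation extends to $c$ interacting fields, provided the highest-degree homogeneous part of $U$ is strictly positive away from the origin. In that case $\partial_\chi^2$ in eq.(\ref{Hb}) is the Laplacian in field space, and one adds the identities of Appendix \ref{AppSum} for the $c$ components. Every level thus satisfies
\be\label{levelbound}
N_i\ge2|P_i|-\frac{\pi c}{3L}~.
\ee

The value of this bound is the expected one. It is what the quantum energy inequality of Flanagan \cite{Flanagan} and Fewster and Hollands \cite{FH} gives for a homogeneous state, on the longest achronal null segment of the cylinder. Their inequality concerns conformal theories, and Fliss and Rolph \cite{FR} extended it to theories which obey a strengthened form of the quantum null energy condition. The sum rule gives us eq.(\ref{levelbound}) for the Hamiltonian (\ref{H}) without that assumption.

\subsection{NEC violation}

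A level with $n_i\ne0$ has $|P_i|\ge2\pi/L$. According to eq.(\ref{levelbound}), the condition (\ref{criterion}) then holds for all lengths, with
\be\label{kappa}
\kappa=2\pi-\frac{\pi c}{6}~.
\ee
This is larger than 2 for $c\le8$, and equals $11\pi/6$ for a single field. Equations (\ref{main}) and (\ref{eta}) therefore apply at any coupling and for any $L$, and three cases arise:
\begin{itemize}

\item {\it Low temperature $0<T<1/L$: $\rho+p<0$}\\
The NEC is violated in this whole range. The violation satisfies
\be\label{size}
1-r^4e^{-\kappa(r-1/r)}\le\frac{-\beta V(\rho+p)}{L^2\langle P^2\rangle_{L,\beta}}<1~.
\ee
For one field and $T\le1/(2L)$, the two bounds differ by less than $3\times10^{-3}$;

\item {\it High temperature $T>1/L$: $\rho+p>0$}\\
The NEC holds strictly along $x$, however strong tunnelling is;

\item {\it Boundary $T=1/L$: $\rho+p=0$}\\
This is the only zero at positive temperature, and it does not depend on the potential.

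\end{itemize}

From eq.(\ref{Zprime}), an equivalent statement is that $Z(r)$ increases strictly for $r>1$. Among rectangular tori of given area, the square is thus the unique minimiser of the interacting partition function.

\section{Transverse momentum corrections}\label{transverse}

\subsection{Gaussian modes}

We return to the action (\ref{action}) and expand $\phi$ in real Fourier modes of the cross-section. The planar mode is quantised exactly. The other modes are taken to be Gaussian fluctuations about $\pm v$. Each transverse momentum $\mathbf{k}_\perp\ne0$ then gives a free real field in $1+1$ dimensions, with mass $M=\sqrt{m^2+\mathbf{k}_\perp^2}$, and
\be\label{Z4}
\ln Z=\ln Z_\chi+\sum_{\mathbf{k}_\perp\ne0}\ln Z_0(M)~.
\ee
Here $Z_\chi$ is the partition function for the potential (\ref{U}), and $Z_0$ is the free partition function (\ref{Z0}). We have dropped terms of the form $\beta L$ times a function of $L_2$ and $L_3$, which cancel in eq.(\ref{defrp}). The sum and its derivatives converge exponentially.

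The factorisation (\ref{Z4}) is our only approximation. It is also made in \cite{AB}, where in addition the inhomogeneous planar modes are Gaussian and the homogeneous mode is described by a dilute gas. It neglects the effect of the transverse modes on the instanton determinant, which is computed at $T=0$ in \cite{Ai}.

Every term in eq.(\ref{Z4}) is a model of Section \ref{planar} with $c=1$, the Gaussian ones having $U=M^2\chi^2/2$. Their contributions to $\rho+p$ add up and all have the same sign, so that
\be\label{main4}
\sgn(\rho+p)=\sgn(TL-1)
\ee
for all positive $T,L,L_2,L_3,\lambda$ and $v$. This extends to $T=0$: the planar contribution is then non-positive by continuity, and each Gaussian mode adds to $V(\rho+p)$ the negative amount
\be\label{freeN}
-\frac{LM^2}{\pi}\sum_{l=1}^\infty K_2(lML)~.
\ee

In a cube, the NEC is therefore violated if and only if $T<1/L$. For unequal sides, the approximation can be made for each axis in turn, and the threshold is the inverse of the shortest side.

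Two refinements leave eq.(\ref{main4}) unchanged. First, $U$ can include any polynomial correction induced by the transverse modes, as long as it is stable and independent of $\beta$ and $L$. Second, up to eight real transverse modes, including the planar one, can be kept fully interacting. Indeed, their quartic potential is the integral of a fourth power over the cross-section, and is strictly positive. For a square cross-section this covers the planar mode together with the four modes with $|\mathbf{k}_\perp|=2\pi/L_2$.

\subsection{Comparison with the dilute gas}

For a cube, the instanton action is $S_\text{inst}=2(mL)^3/\lambda$. The threshold found in \cite{AB} with continuous momentum balances a Boltzmann factor against $e^{-S_\text{inst}}$. For $S_\text{inst}\gg1$ it is of order $m/S_\text{inst}$, which corresponds to
\be
TL\sim\left(\frac{\lambda}{S_\text{inst}^2}\right)^{1/3}\ll1~.
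\ee
With discrete momentum, the region of NEC violation is thus parametrically larger, and the threshold decreases as $1/L$ instead of $1/L^3$. Equation (\ref{half}) shows that violation at $TL$ of order 1 does not rely on the approximation (\ref{Z4}).

The threshold is the same as for a free field, so tunnelling and the other interactions change the size of $\rho+p$ but never its sign. Their total contribution, which is the difference between the interacting and free values of $\rho+p$, is odd under $\beta\leftrightarrow L$ by eq.(\ref{ward}). It vanishes at $T=1/L$, and the strictly negative tunnelling term of the dilute gas cannot describe it at such temperatures. The missing configurations are easily identified for $mL\gg1$: the exchange of $\tau$ and $x$ maps instanton pairs to pairs of static domain walls, which have the same action when $\beta=L$.

Finally, the states considered here are homogeneous, so for $T<1/L$ the null energy is negative along entire null geodesics in the $x$ direction. These wind around the box and are not achronal. As in the free case \cite{FOP}, there is no conflict with the achronal averaged NEC.

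\section{Conclusions}

In a periodic box, the sign of $\rho+p$ can be found without computing a tunnelling amplitude. Euclidean invariance expresses it in terms of the levels which carry momentum, and microcausality bounds the null energy of these levels. The resulting threshold $T=1/L$ is exact in $1+1$ dimensions, and holds in $3+1$ dimensions with Gaussian transverse modes.

With all the transverse modes interacting, we have obtained the averaged inequality (\ref{window}) but not the pointwise sign. The bound (\ref{levelbound}) charges each mode with the Casimir energy of a massless field, which is too crude for infinitely many heavy modes. A bound which reflects their decoupling could give the condition (\ref{criterion}), at least for $T<1/L$ in a cube. Reflecting walls and curved spaces need a different argument, since time and space cannot then be exchanged.

The result is also relevant to the bounce scenario of \cite{Bounce,Ai}. In a quasi-static contraction which keeps the field in equilibrium, the product $TL$ alone decides whether this field violates the NEC, and a stronger tunnelling cannot compensate for $TL>1$.

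\appendix

\section{Properties of the planar Hamiltonian}\label{AppH}

We write $H=H_0+W$, where $H_0$ is the free Hamiltonian of mass $m$ on the circle, including its Casimir energy, and
\be
W=\int_0^Ldx\no{\left(U-\frac{m^2}{2}\chi^2\right)}~.
\ee
Changing $m$ only redefines the lower-order coefficients of $U$. If $U$ is quadratic, we choose $m$ small enough for $U-m^2\chi^2/2$ to be bounded from below. We work in the representation $\mathrm{L}^2(d\nu)$, where $\nu$ is the Gaussian measure of the free ground state.

The following results of constructive field theory are used \cite{GJ,SHK,HK} (see \cite{GeJa} for the circle and \cite{Pickrell,Jahandideh} for general tori):
\begin{itemize}
\item[(a)] $W$ and $e^{-W}$ belong to $\mathrm{L}^s(d\nu)$ for all $s<\infty$. The operator $H$ is essentially self-adjoint on $D(H_0)\cap D(W)$ and bounded from below, and $e^{-\beta H}$ has a finite trace. For each $s<\infty$, $e^{-tH}$ maps $\mathrm{L}^2$ into $\mathrm{L}^s$ when $t$ is large enough.
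\item[(b)] Propagation is causal: $[\chi(t,x),\chi(0,0)]=0$ for $|t|<\mathrm{dist}(x,L\mathbb{Z})$.
\item[(c)] The Feynman--Kac formula holds: $Z(\beta,L,\xi)$ is the free trace $Z_0(m)$ times the average of $\exp(-\int d\tau\,W)$ in the Gaussian measure with covariance $(-\partial^2+m^2)^{-1}$ on $\mathbb{R}^2/\Lambda$.
\end{itemize}
The free trace is given by the sum over images
\be\label{Z0}
\ln Z_0(m)=\frac{\beta Lm}{2\pi}\sum_{w\in\Lambda\setminus\{0\}}\frac{K_1(m|w|)}{|w|}~.
\ee
Both factors in (c) depend only on the geometry of the torus, because normal ordering refers to the infinite plane. This is the Euclidean invariance needed in Section \ref{exact}.

{\it Dependence on $L$.} We rescale $x$ by $L$ and take $1/L$ as the reference mass. Then $LH$ is a fixed free Hamiltonian plus a Wick polynomial whose coefficients are analytic in $L>0$. Each monomial is form-bounded relative to $H$, since adding a small multiple of it, with either sign, preserves the lower bound in (a). The Hamiltonians thus form an analytic family of type (B) with compact resolvent \cite{Kato}.

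In each momentum sector, the ordered levels are then continuous and piecewise analytic in $L$. Their derivatives are given by the Hellmann--Feynman formula in suitable eigenvectors, and satisfy $|\partial_LE_i|\le\text{const}\,(1+|E_i|)$ locally uniformly in $L$. This justifies the differentiation of $Z$ and the integration of eq.(\ref{flow}).

{\it Equations of motion.} By (a), an eigenvector $|i\rangle$ belongs to every $\mathrm{L}^s$ with $s<\infty$. It is therefore in $D(W)$, and the eigenvalue equation places it in $D(H_0)$. Let $J_k$ be the Fourier modes of $\no{U'(\chi)}$. Their $\mathrm{L}^2$ norms are bounded uniformly in $k$, because every power of the logarithmic equal-time propagator is integrable. For Wick polynomials of bounded degree, the $\mathrm{L}^4$ norm is controlled by the $\mathrm{L}^2$ norm \cite{SHK}. H\"older's inequality then gives
\be\label{Jbound}
\big\|J_k^\dagger|i\rangle\big\|^2\le C_i\qquad\text{for all }k~.
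\ee
Commutators between eigenvectors can be evaluated by Gaussian integration by parts, with the result
\bea\label{eom}
(H-E_i)\chi_k^\dagger|i\rangle&=&-i\Pi_k^\dagger|i\rangle~,\\
(H-E_i)^2\chi_k^\dagger|i\rangle&=&\left(k^2\chi_k^\dagger+J_k^\dagger\right)|i\rangle~.\nonumber
\eea

\section{Sum rule for the null energy}\label{AppSum}

\subsection{Spectral measures}

For a given level $|i\rangle$, we define the positive measures
\be
d\mu_k(\omega)\equiv\sum_j|\langle j|\chi_k^\dagger|i\rangle|^2\,\delta(\omega-E_j+E_i)\,d\omega~,
\ee
to which only levels with $P_j=P_i+k$ contribute. From eqs.(\ref{Jbound}) and (\ref{eom}),
\be\label{shell}
\int(\omega^2-k^2)^2\,d\mu_k\le C_i~.
\ee
We also introduce
\be
\sigma_k[f]\equiv\int f(\omega)\,d\mu_k-\int f(-\omega)\,d\mu_{-k}~,
\ee
in terms of which the commutator is
\be\label{comm}
\langle i|[\chi(t,x),\chi(0,0)]|i\rangle=\frac1L\sum_ke^{ikx}\sigma_k[e^{-i\omega t}]~.
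\ee
Equations (\ref{eom}) and the canonical commutation relations fix the first four moments:
\bea\label{moments}
&&\sigma_k[1]=\sigma_k[\omega^2]=0~,\qquad\sigma_k[\omega]=1~,\\
&&\sigma_k[\omega^3]=i\big\langle[\Pi_k,k^2\chi_k^\dagger+J_k^\dagger]\big\rangle_i=k^2+u~,\nonumber
\eea
where $u$ is defined in eq.(\ref{u}).

The same moments are obtained from the commutator of a free field with mass squared $u$, expanded to first order in $u$:
\be
\sigma_k^0[f]\equiv(1+u\,\partial_s)\left.\frac{f(\Omega)-f(-\Omega)}{2\Omega}\right|_{s=0}~,
\ee
where $\Omega=\sqrt{k^2+s}$.

For $k\ne0$, let $h_k$ be the polynomial of degree at most 3 which has the same values and first derivatives as $f$ at $\omega=\pm k$. For $k=0$, let it be the cubic Taylor polynomial of $f$ at 0. Then $\sigma_k^0[f]=\sigma_k^0[h_k]=\sigma_k[h_k]$, and
\be\label{R}
R_k[f]\equiv\sigma_k[f]-\sigma_k^0[f]=\sigma_k[f-h_k]~.
\ee

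For $k\ne0$, the interpolation error is $(\omega^2-k^2)^2$ times the divided difference
\bea
&&f[k,k,-k,-k,\omega]\\
&&=\frac{f[k,k,\omega]-2f[k,-k,\omega]+f[-k,-k,\omega]}{4k^2}~.\nonumber
\eea
A second divided difference is bounded by $\|f''\|_\infty/2$, the supremum being taken over the real line. With eq.(\ref{shell}), this gives
\be\label{Rbound}
\int|f-h_k|\,d\mu_k\le\frac{C_i\|f''\|_\infty}{2k^2}~,\quad
|R_k[f]|\le\frac{C_i\|f''\|_\infty}{k^2}~.
\ee

\subsection{Microcausality on the light cone}

By the bound (\ref{Rbound}), the series
\be
D(t,x)\equiv\sum_ke^{ikx}R_k[e^{-i\omega t}]
\ee
converges locally uniformly, so $D$ is continuous. Up to a factor $L$, it is the difference between the commutator (\ref{comm}) and the expanded free commutator. Both vanish for $|t|<\mathrm{dist}(x,L\mathbb{Z})$, and by continuity $D(t,t)=0$ for $|t|\le L/2$. In other words,
\be\label{null}
\sum_kR_k[F(\omega-k)]=0
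\ee
holds for $F(q)=e^{-iqt}$ with $|t|\le L/2$.

We extend eq.(\ref{null}) to every entire function $F$ of exponential type at most $L/2$, such that $F''$ is bounded on the real line. For $0<\epsilon<1$, define $F_\epsilon$ by $F_\epsilon(0)=F(0)$, $F_\epsilon'(0)=F'(0)$ and
\be
F_\epsilon''(q)=F''\big((1-\epsilon)q\big)\left(\frac{\sin(\epsilon Lq/4)}{\epsilon Lq/4}\right)^2~.
\ee
The latter function is bounded, integrable and of type at most $L/2$. By the Paley--Wiener theorem, it is the Fourier transform of a continuous function $g_\epsilon$ supported in $[-L/2,L/2]$. Up to an affine function, which every $R_k$ annihilates, we then have
\be
F_\epsilon(q)=\int_{-L/2}^{L/2}dt~g_\epsilon(t)\,\frac{1-iqt-e^{-iqt}}{t^2}~.
\ee
For each $t\ne0$ the fraction satisfies eq.(\ref{null}), and its second derivative in $q$ has modulus 1. The bound (\ref{Rbound}) allows us to exchange the sum and the integral, so $F_\epsilon$ satisfies eq.(\ref{null}).

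As $\epsilon\to0$, $F_\epsilon\to F$ locally uniformly in the complex plane, while $\|F_\epsilon''\|_\infty\le\|F''\|_\infty$. Dominated convergence applies to each $R_k$, and then to the sum over $k$ by eq.(\ref{Rbound}). Hence eq.(\ref{null}) holds for $F$.

\subsection{Choice of the test function}

The function (\ref{B}) is odd, entire and of exponential type $2\pi$ \cite{Vaaler}. Its definition shows that
\be\label{nodes}
B(l)=\sgn l~,\qquad B'(l)=0
\ee
for non-zero integers $l$, and that $B(z)=2z+\Od(z^3)$. From $\sum_l(z-l)^{-2}=\pi^2/\sin^2\pi z$ we obtain, for $z>0$,
\bea
1-B(z)&=&\frac{\sin^2\pi z}{\pi^2}\left(\frac1{z^2}+\sum_{l=1}^\infty\frac{2}{(z+l)^2}-\frac2z\right)\\
&=&\frac{\sin^2\pi z}{\pi^2}\int_0^\infty dt~e^{-zt}\left(t\coth\frac t2-2\right).\nonumber
\eea
The last bracket lies between 0 and $\min(t,t^2/6)$. The bound by $t$ gives $0\le B\le1$ for $z>0$, and thus $|B|\le1$ on the real line. The bound by $t^2/6$ shows that $1-B$ and its first two derivatives are $\Od(z^{-3})$ as $z\to+\infty$. Consequently
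\be
F(q)=q^2B\left(\frac{Lq}{4\pi}\right)
\ee
has type $L/2$ and a bounded second derivative, and can be used in eq.(\ref{null}).

The interpolation points $\omega=\pm k$ correspond to $q=\omega-k=0$ and $q=-2k$, where the argument of $B$ is an integer. By eq.(\ref{nodes}) and $F(q)=Lq^3/2\pi+\Od(q^5)$, the polynomials associated with $f_k(\omega)=F(\omega-k)$ are
\be
h_k=-\sgn(k)\,(\omega-k)^2~~(k\ne0)~,\quad h_0=\frac{L\omega^3}{2\pi}~.
\ee
Since $F$ is odd, $(f_k-h_k)(-\omega)=-(f_{-k}-h_{-k})(\omega)$. Therefore $R_k[f_k]=d_k+d_{-k}$, where $d_k\equiv\int(f_k-h_k)\,d\mu_k$ is absolutely summable by eq.(\ref{Rbound}). Equation (\ref{null}) states that $\sum_kd_k=0$, so that
\bea\label{almost}
&&\sum_k\int\Big((\omega-k)^2-f_k\Big)d\mu_k\\
&&=\sum_k\int\Big((\omega-k)^2-h_k\Big)d\mu_k\nn
&&=2\sum_{k>0}\int(\omega-k)^2d\mu_k+\int\left(\omega^2-\frac{L\omega^3}{2\pi}\right)d\mu_0~.\nonumber
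\eea

For $k>0$, eq.(\ref{eom}) gives
\be
(H-E_i-k)\chi_k^\dagger|i\rangle=-\sqrt{2k}\;b_{-k}|i\rangle~,
\ee
and hence $\int(\omega-k)^2d\mu_k=2k\langle b_{-k}^\dagger b_{-k}\rangle_i$. For the zero mode, $\int\omega^2d\mu_0=\langle\Pi_0^2\rangle_i$, while eq.(\ref{moments}) gives $\int\omega^3d\mu_0=u/2$. The last line of eq.(\ref{almost}) is thus the right-hand side of eq.(\ref{HF}). Its first line is the right-hand side of eq.(\ref{sumrule}), which proves the sum rule.

As a check, consider the free ground state with $mL\ll1$. The zero mode dominates the sum (\ref{sumrule}) and gives
\be
N_0=-\frac{\pi}{3L}+\frac m2-\frac{m^2L}{4\pi}+\cdots~,
\ee
in agreement with the expansion of the expression (\ref{freeN}) for $M=m$.

\end{document}
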